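# Fixed-Parameter Tractable Temporal MinCSPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem MinCSP(𝔄) asks whether a list of constraints over a structure 𝔄 can be made satisfiable by deleting at most k of them. We consider temporal structures, that is, structures with finitely many relations, all first-order definable in (ℚ;<). We prove that for each of them MinCSP(𝔄) is fixed-parameter tractable or W[1]-hard in the parameter k. One of the tractable cases needs a new algorithm, which solves a feedback problem in digraphs whose arcs can be switched on by strong connectivity.

## 1. Introduction

An inconsistent set of constraints can often be repaired by discarding a few of them. An instance of MinCSP(𝔄) consists of a list of atomic formulas over 𝔄, the *constraints*, and a number k. The question is whether some assignment violates at most k constraints. We ask for which 𝔄 this problem is *fixed-parameter tractable* (FPT), that is, solvable in time f(k)·n^{O(1)}. For Boolean structures the answer was given by Kim, Kratsch, Pilipczuk, and Wahlström [KKPW23].

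Over temporal structures, several central problems of parameterised complexity take this form. The relation < gives Directed Feedback Arc Set [CLL+08]. The relations < and ≤ give its subset version [CCHM15], and = and ≠ give Multicut [MR14, BDT18]. All three are FPT. The relations ≤ and ≠ give Directed Symmetric Multicut [ERW22], which is W[1]-hard [OPW24].

The case k = 0 was classified by Bodirsky and Kára [BK10]. Bodirsky, Bonnet, and Semanišinová [BBS24] determined which temporal MinCSPs are in P. The parameterised complexity was classified for structures definable from equality alone by Osipov and Wahlström [OW23], and for subsets of {<, ≤, =, ≠} by Osipov, Pilipczuk, and Wahlström [OPW24]. The latter authors propose the classification of all temporal structures as the next step, and [BBS24] also leaves it open.

### 1.1. Contributions

We solve this problem.

**Theorem 1.1.** *For every temporal structure 𝔄, the problem MinCSP(𝔄) is FPT or W[1]-hard.*

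The theorem reduces quickly to structures in which < is primitively positively definable (*pp-definable*), and for these we give an explicit criterion. A *minor* of 𝔄 is a non-empty relation obtained from a relation of 𝔄 by identifying any number of variables. We say that 𝔄 *forces ties* if some satisfiable set of constraints, without equality atoms, implies that two distinct variables are equal. A *rooted clause* is a formula

x ≤ y₁ ∧ … ∧ x ≤ y_r ∧ (x < y₁ ∨ … ∨ x < y_r ∨ x < z),

where r ≥ 1 and z may be the variable x. *Duals* are obtained by reversing the order.

**Definition 1.2.** The inequalities x ≤ y implied by a non-empty temporal relation R define a partial order on classes of variables. A *bond* of R is one of the following:

- a *tie*: a class with at least two variables;
- a *cover*: a covering pair of classes;
- a *split*: a pair of incomparable classes on which R implies ≠.

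A *cross* consists of two bonds with no common class such that, in some linear extension, the classes of each bond are consecutive.

For example, x < y < u < v has a cross, but max(x,u) < min(y,v) does not.

**Theorem 1.3.** *Let 𝔄 be a temporal structure in which < is pp-definable. Then MinCSP(𝔄) is FPT in the following cases, and W[1]-hard otherwise.*

1. *𝔄 is Ord-Horn and does not force ties, and no minor has a cross formed by two covers.*
2. *Every minor is a conjunction of atoms x = y, x < y, and x ≠ y, and has no cross.*
3. *Every minor is a conjunction of atoms x ≤ y and rooted clauses, and has no cross; or the same holds for the dual of 𝔄.*

One step of the hardness proof uses the work of Bodirsky, Greiner, and Rydval [BGR22] on combinations of theories. They show that the absence of a binary injective polymorphism is witnessed by one ternary relation R^mix. They then derive hardness from *cross prevention*, a constraint that couples two separate pairs of variables.

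We use their theorem on R^mix to pass to Ord-Horn structures. We then show that, inside Ord-Horn, a relation of the wrong syntactic form defines one of a few small hard relations. Definition 1.2 resembles cross prevention, since deleting a constraint with a cross releases two separate pairs at the price of one.

### 1.2. Significance of the Result for Graph Separation

Case (3) leads to the following problem, which we call *Conditional Feedback Vertex Set*. The input is a digraph G with vertex set V, a set of *deletable* vertices, a number k, and a set of *clauses* (x,Y,z). In each clause, x ∈ Y ⊆ V, every vertex of Y is reachable from the *root* x in G[Y], and the *head* z is not deletable.

A clause is *active* in U ⊆ V if Y lies in one strong component of G[U]. Let G⁺[U] be G[U] together with a *strict* arc x → z for each clause that is active in U and has z ∈ U. We call U *consistent* if no strict arc lies on a cycle of G⁺[U], where loops count as cycles. The task is to find a set D of at most k deletable vertices such that V∖D is consistent.

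**Theorem 1.4.** *Conditional Feedback Vertex Set is FPT in k and the maximal size of Y.*

Clauses (x,{x,y},x) express Directed Subset Feedback Vertex Set, after subdividing arcs. Clauses with other heads express, for example, the problem of deleting k vertices so that no cycle is reachable from a given vertex. The proof uses neither shadow removal nor flow augmentation.

### 1.3. Outline of the Article

Section 2 collects known results and describes the relations without a cross. Section 3 treats cases (1) and (2) of Theorem 1.3. Section 4 proves Theorem 1.4 and treats case (3). Section 5 contains the hardness reductions. Section 6 shows that they cover all other structures and completes the proofs.

## 2. Preliminaries

### 2.1. Crisp and Soft Constraints

A constraint can be made *crisp*, that is, undeletable, by taking k+1 copies. Hence every pp-definable relation can be used crisply. A relation S is available *softly* if there is a gadget whose optimal cost is 0 on tuples in S and 1 on all other tuples.

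**Lemma 2.1.** *Let < be pp-definable in 𝔄. Then < is available softly. If 𝔄 forces ties, so is =. If ≤ is pp-definable, so are = and ≤.*

*Proof.* Among the pp-formulas without equality atoms that define <, ≤, or =, choose φ with the fewest conjuncts. After dropping one conjunct, the defined relation contains >. Make this conjunct soft and all others crisp. Then ∃z (φ(x,z) ∧ z < y) is a gadget for <.

For the other claims, choose φ with the fewest conjuncts among the formulas that define = or ≤. Dropping a conjunct gives ℚ², so = or ≤ is available softly. Soft x ≤ y and y ≤ x simulate x = y. Soft x = z with crisp z ≤ y simulates x ≤ y. ∎

### 2.2. Temporal Structures

The *levels* of a tuple are its maximal sets of variables with equal value. A *refinement* of a tuple keeps all its strict inequalities and may break ties.

We need two binary operations from [BK10]. The tuple pp(s,t) puts first the variables v with s_v ≤ 0, ordered by s_v, and then the others, ordered by t_v. The tuple ll(s,t) has the same two parts, ordered lexicographically by (s_v,t_v) and by (t_v,s_v), respectively.

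**Theorem 2.2** ([BK10], Theorems 20 and 50). *A temporal structure has a constant endomorphism, or is preserved by all permutations, or has an NP-hard CSP, or pp-defines <. In the last case, its CSP is NP-hard or it is preserved by pp, by ll, or by the dual of one of them.*

Let R^mix(a,b,c) be the relation a = b ∨ c < min(a,b).

**Theorem 2.3** ([BGR22], Section 5). *A first-order expansion of (ℚ;<) that is preserved by pp but not by ll pp-defines R^mix.*

A relation is *Ord-Horn* if it is a conjunction of disjunctions of disequalities, each with at most one further disjunct x ≤ y. This class is closed under pp-definitions (see [BR23]). We use the following fact repeatedly.

**(OH)** *A non-empty Ord-Horn relation R contains every tuple that satisfies all inequalities implied by R and has only those equalities that R implies.*

Indeed, if such a tuple falsifies all disequalities of a disjunction, then so does every tuple of R. Hence R implies the remaining disjunct.

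**Lemma 2.4.** *Let R be a non-empty temporal relation without a cross.*

*(a) There are sets A and B of variables such that, for distinct x and y, the relation R implies x ≤ y exactly if x ∈ A and y ∈ B.*

*(b) If R is a conjunction of atoms =, <, ≠, then it can be written in one of these forms:*

- *(i) a star, that is, a conjunction of such atoms that all contain one variable q;*
- *(ii) A < B;*
- *(iii) x ≠ u ∧ {x,u} < B, or its dual;*
- *(iv) x ≠ z ∧ y ≠ z ∧ x ∘ y, where ∘ is < or ≠.*

*Proof.* Two disjoint bonds form a cross unless each contains a class below a class of the other. In particular, if there is a tie, then every bond contains it, and both claims follow. So assume that there is no tie.

(a) Any two disjoint covers x < y and u < v satisfy x < v and u < y. Suppose that x < y < z are two consecutive covers, and let u < v be a cover that avoids y. It cannot contain both x and z.

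- If it is disjoint from both covers, then u < y < v.
- If it contains x, then it is disjoint from y < z, so y < v, and hence u = x < y < v.
- The case that it contains z is dual.

Each case contradicts that u < v is a cover. So all covers contain y, and (a) holds. If there are no consecutive covers, then every non-maximal variable is below every non-minimal one, and (a) holds again.

(b) If a split were disjoint from another bond, then one of its variables would be non-maximal and the other non-minimal. By (a) they would be comparable. So every split meets every bond.

If all bonds meet pairwise, then they form a star or a triangle, which gives (i), (iii), or (iv). Otherwise two covers are disjoint, and the order is A < B with |A|,|B| ≥ 2. A split meets all covers, so it equals A or B, and there is at most one split. ∎

### 2.3. Tools from Parameterised Complexity

We use iterative compression, perfect hash families, and the hardness of Multicoloured Biclique for W[1] and of Hitting Set for W[2]; see [CFK+15].

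In the *Gaifman graph* of a Boolean relation, two coordinates are adjacent if the projection to them is not {0,1}². A graph is *2K₂-free* if no four vertices induce exactly two disjoint edges.

**Theorem 2.5** ([KKPW23]). *Boolean MinCSP is FPT in k and the maximal arity if every constraint is definable in 2-CNF and has a 2K₂-free Gaifman graph.*

For a vertex set P in a digraph, N(P) denotes the set of out-neighbours of P outside P. Part (a) of the next lemma is the enumeration of important separators [CLL+08, CFK+15]. Part (b) is a known consequence; compare [BCR18, PW18].

**Lemma 2.6.** *Given a digraph G, a vertex set F, and k, the following can be computed in FPT time.*

*(a) For a vertex v and a set of deletable vertices: at most 4^k sets P ∋ v that avoid F and have N(P) deletable, with the following property. If D consists of at most k deletable vertices, v ∉ D, and the set R of vertices reachable from v in G − D avoids F, then some listed P satisfies R ⊆ P and |N(P)| ≤ |N(R)|.*

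*(b) For a vertex set S: a set F₀ ⊆ F of size at most (k+1)4^{k+1} such that, for every set D of at most k vertices, if S reaches F in G − D, then S reaches F₀ in G − D.*

*Proof of (b).* Add a source s with arcs to S, a sink t, and a path f → f′ → t for each f ∈ F. Suppose that f is the only vertex of F that is reachable in some G − D. Then D ∪ {f′} separates s from t, and an important separator that dominates it contains f′. So f can be dropped from F whenever f′ lies in no important separator of size at most k+1. Repeat this as long as possible. ∎

## 3. Tractable Cases without Weak Inequalities

The encoding in this section follows [OW23, OPW24]. To accommodate all forms in Lemma 2.4, we additionally guess how each constraint is violated.

**Proposition 3.1.** *In cases (1) and (2) of Theorem 1.3, MinCSP(𝔄) is FPT.*

*Proof.* In case (1), every satisfiable set of constraints has an injective solution, by (OH). So we may replace each constraint by the strict versions of the inequalities that it implies. This leads to case (2).

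In case (2), give each constraint of form (ii) or (iii) a private variable q that lies strictly between its lower and its upper variables. Then (ii) becomes a star, and (iii) becomes a star together with x ≠ u.

*The encoding.* By iterative compression, we may assume that we have an assignment α that violates at most k+1 constraints. Let X be the set of their variables. Guess the order type of an optimal assignment β on X, with values c₁ < … < c_m. Remove the constraints inside X and adjust k.

For each variable v introduce Boolean variables g_i(v) and e_i(v), which stand for v ≥ c_i and v = c_i. Fix them on X. Impose crisply g_{i+1}(v) → g_i(v), e_i(v) → g_i(v), and e_i(v) → ¬g_{i+1}(v). Translate atoms as follows, for all i:

- x = y becomes g_i(x) ↔ g_i(y) and e_i(x) ↔ e_i(y);
- x ≠ y becomes ¬e_i(x) ∨ ¬e_i(y);
- x < y becomes g_i(x) → g_i(y) and e_i(y) → ¬g_i(x).

An assignment that satisfies an atom satisfies its translation. Conversely, a Boolean assignment puts each variable on some c_i or into one of the open intervals between and around these points. Order the variables within each interval by α. This satisfies every remaining constraint whose translation holds.

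*The soft formulas.* Call a 2-CNF formula *centred* if some set K of variables meets every clause and any two variables of K share a clause. For each constraint violated by β, we find a centred formula that contains all violated clauses of its translation and holds whenever the constraint does.

- For a star, take all clauses of the translation and all valid 2-clauses on the Boolean variables of its centre q. This also handles (iii) and (iv) if removing an atom whose translation holds leaves a star.
- In (iii), it remains to consider β(x) = β(u) = c_i. We may assume that β(q) is just above c_i. Take the violated clauses and all valid 2-clauses on K = {e_i(x), g₁(q), …, g_i(q)}. In the dual form, put q just below c_i and take K = {e_i(x), g_i(q), …, g_m(q)}.
- In (iv), it remains to consider β(x) = β(y) = β(z) = c_i. Take the violated clauses and all valid 2-clauses on K = {e_i(x), e_i(y), e_i(z)}.

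The number of possible formulas per constraint is bounded in k. With a perfect hash family we choose one for every constraint, so that in one trial the choice is correct for all constraints violated by β. The chosen formula becomes one soft constraint, and the other clauses of the translation become crisp.

*Centred formulas have 2K₂-free Gaifman graphs.* A variable with only one possible value is adjacent to all others, so we may ignore it. Every other edge comes from an implication path, and this path passes through K. So for each edge there is a variable of K whose two values force literals on the two ends, respectively. For two edges, these variables of K coincide or share a clause. In both cases an end of one edge is adjacent to an end of the other. Now apply Theorem 2.5. ∎

## 4. Rooted Clauses

In this section, *few* means that the number is bounded by a computable function of the parameters. All lists are computed in FPT time. The aim is to compute a short list of moves, one of which can be exchanged into a solution.

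### 4.1. Pieces and Moves

Let J be an instance of Conditional Feedback Vertex Set. The instance J − A is obtained by removing the vertices of A and all clauses that mention them.

A *piece* is a consistent set P such that N(P) is deletable and P contains the head of every clause that is active in P. A *move* is a pair (P,C), where P is a piece and C ⊇ N(P) is a set of deletable vertices disjoint from P. Solutions correspond to moves with P ∪ C = V. Two facts follow directly from the definitions.

- **(M1)** If (P,C) is a move of J and (P′,C′) is a move of J − (P ∪ C), then (P ∪ P′, C ∪ C′) is a move of J.
- **(M2)** If (Q,D) is a move of J, then (Q∖A, D∖A) is a move of J − A.

A move (P,C) is *good* for a set D if |D ∩ (P ∪ C)| ≥ |C| ≥ 1. By (M1) and (M2), if D is a solution, then we may perform a good move and decrease k by |C|.

If (Q,D) is a move and z ∈ Q, let Q(z) be the set of vertices reachable from z in G⁺[Q]. It is a piece with N(Q(z)) ⊆ D.

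An instance is *clean* if it has no non-empty piece P with N(P) = ∅. It can be cleaned in polynomial time by repeatedly removing a sink component of G⁺[V] that contains no strict arc. Clean instances have the following property.

**(∗)** *Some clause is active in every non-empty set P with N(P) = ∅.*

### 4.2. Finding an Active Clause

A *blocker* is a set Z such that no clause is active in V∖Z. A move (P,C) is *plain* if no clause is active in P. We write R_D(w) for the set of vertices reachable from w in G − D.

**Lemma 4.1.** *Assume (∗). Given a blocker Z, a vertex w, and parameters k and m, we can list few plain moves, few clauses, and few m-element subsets of Z with the following property. For every set D ∌ w of at most k deletable vertices, a listed move is good for D, or a listed clause is active in R_D(w), or a listed set is contained in R_D(w).*

*Proof.* We use a search tree with a current vertex v, initially w. On the correct branch, v ∈ R_D(w).

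List the moves (P,N(P)) given by Lemma 2.6(a) for v and F = Z. They are plain, and N(P) ≠ ∅ by (∗). If R = R_D(v) avoids Z, then one of them is good, because N(R) ⊆ D ∩ (P ∪ N(P)) for the set P that dominates R. Otherwise, Lemma 2.6(b) lets us branch on a vertex c ∈ Z ∩ R.

Repeat this step with c in place of v, and with F the set of all roots. Either we have listed a good move, or we can branch on a clause (x,Y,z) with x ∈ R_D(c). List this clause and the moves (∅,{y}) for all deletable y ∈ Y.

Suppose that Y avoids D and the clause is not active in R_D(w). Then, in G − D, some y ∈ Y is reachable from x but does not reach x. Branch on y and continue with v = y. Since y does not reach c, the vertices c found in different rounds are distinct. After m rounds, list them as a set. ∎

**Lemma 4.2.** *Given k and a blocker Z, with |Z| as a further parameter, we can compute a blocker of size at most k, or few clauses such that for every set D of at most k vertices one of them is active in V∖D.*

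*Proof.* Ignore the heads and regard all vertices as deletable. We use induction on k. Remove sink components without an active clause until (∗) holds. If no vertex remains, return the empty blocker.

Otherwise, pick a vertex w and apply Lemma 4.1 with m = |Z|+1, so that no set is listed. Add the move (∅,{w}). For every listed move (P,C) with |C| ≤ k, recurse on J − (P ∪ C) with parameter k − |C|. If a call returns a blocker B, then B ∪ C is a blocker, since the move is plain.

If no call does so, return the listed clauses and all clauses returned by the calls. Consider a set D for which no listed clause is active in V∖D. Then some listed move (P,C) is good for D, so |D∖(P ∪ C)| ≤ k − |C|. Hence a clause returned by that call is active in V∖D. ∎

**Lemma 4.3.** *In a clean instance, given w and k, we can list few moves and few clauses with the following property. For every set D ∌ w of at most k deletable vertices, a listed move is good for D or a listed clause is active in R_D(w).*

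*Proof.* Start with the blocker Z = V and apply Lemma 4.1 with m = k+1. Each listed set Z₁ is a blocker in G − (Z∖Z₁), and we apply Lemma 4.2 there, again ignoring heads. If we obtain a blocker B, replace Z by the smaller blocker (Z∖Z₁) ∪ B and start again. This happens at most |V| times.

Eventually all calls return clauses, which we add to the list. Suppose that Z₁ ⊆ R_D(w). One of the clauses for Z₁ lies in a strong component of G − (Z∖Z₁) − D. This component meets Z₁, since Z is a blocker. It is therefore contained in R_D(w). ∎

### 4.3. Moves inside a Consistent Set

Let U be consistent and S ⊆ V. An *S-move in U* is a move (Q,D) such that

- Q ⊆ U and S ⊆ Q ∪ D;
- every vertex of Q is reachable from S ∩ Q in G⁺[Q];
- D ⊆ S ∪ N(Q).

Every move with the first property can be shrunk to an S-move in U.

The *layers* of U are the strong components of G[U]. We number them so that no arc of G⁺[U] leads to an earlier layer. Strict arcs then lead to later layers. The vertices outside U receive one further number, larger than all others.

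A *successor* of a layer L is a vertex outside L that is an out-neighbour of L or the head of a clause active in L. If L meets Q and avoids D, then L ⊆ Q, and all successors of L lie in Q ∪ D.

**Lemma 4.4.** *Given U, S, k, and a layer number θ, we can list few vertices with the following property. Let (Q,D) be an S-move in U with |D| ≤ k, and let τ be the least number of a vertex of D. If τ ≤ θ and Q ∪ D has a vertex of number at least θ, then a listed vertex lies in Q ∪ D and has number at least τ.*

*Proof.* Form a digraph Δ whose nodes are the vertices and the layers. It has an arc from each vertex of U to its layer, and from each layer to its successors. Let H be the set of layers that meet D. All vertices reachable from S in Δ − H lie in Q ∪ D.

Put θ₀ = θ. Given θ_i, let F_i be the set of vertices of number at least θ_i. List the set given by Lemma 2.6(b) for Δ, S, and F_i.

Next let θ_{i+1} < θ_i be largest such that some set H_i of at most k layers, with numbers in [θ_{i+1},θ_i), separates S from F_i in Δ. This is a minimum cut computation. List one vertex from each layer of H_i. Stop after k+1 rounds, or when θ_{i+1} does not exist.

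Suppose that θ_i ≥ τ. If S reaches F_i in Δ − H, then we have listed a suitable vertex. Otherwise the layers of H with numbers in [τ,θ_i) separate S from F_i. Hence θ_{i+1} exists and is at least τ.

So we may assume that H₀, …, H_k exist and have numbers at least τ. They are pairwise disjoint, so some H_i avoids H. There is a path from S to F₀ whose vertices, except possibly the last one, lie in Q. It passes through a layer of H_i. This layer is contained in Q, and one of its vertices is listed. ∎

**Proposition 4.5.** *In a clean instance with n vertices, given a consistent set U, a set S, and κ ≥ 1, we can compute in FPT time a list of at most (f(κ) log n)^κ moves that contains a good move for D whenever (Q,D) is an S-move in U with |D| = κ. Here f also depends on the clause size.*

*Proof.* We define the required procedure List(U,S,κ) together with a procedure Find(U,S,κ). The latter returns a move (P,C) with S ⊆ P ∪ C and |C| ≤ κ, or correctly reports that no S-move in U has |D| ≤ κ.

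*The procedure Find.* Clean the instance, and stop successfully if no vertex of S remains. Otherwise every S-move has D ≠ ∅. For each 1 ≤ κ′ ≤ κ, branch over the moves (P,C) of List(U,S,κ′) with |C| ≤ κ, and recurse on J − (P ∪ C) with budget κ − |C|. This is correct by (M1) and (M2).

*The procedure List.* Discard from U all vertices that are not reachable from S ∩ U in G⁺[U]. If U becomes empty, then D = S, and we list (∅,{s}) for one deletable s ∈ S, if there is one.

Otherwise choose θ such that the sets U_{<θ} and U_{>θ} of vertices in earlier and in later layers have size at most |U|/2 each. Let S′ be the union of S and the successors of all layers up to θ, with the vertices of U_{≤θ} removed. An S-move (Q,D) is of one of three kinds.

- *Early:* Q ∪ D ⊆ U_{<θ}. It is then an S-move in U_{<θ}.
- *Late:* D avoids U_{≤θ}. Then U_{≤θ} ⊆ Q, and (Q∖U_{≤θ}, D) is an S′-move in U_{>θ}.
- *Central:* the hypotheses of Lemma 4.4 hold.

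For early and late moves, call Find(U_{>θ},S′,κ). If it fails, then there is no late move with |D| = κ, and we include List(U_{<θ},S,κ).

If it returns (P,C), then U_{≤θ}∖(P ∪ C) is a piece of J − (P ∪ C) without out-neighbours. So (P ∪ (U_{≤θ}∖C), C) is a move, and C ≠ ∅ by cleanness. This move is good for every early move with |D| = κ. We include it, together with List(U_{>θ},S′,κ).

For central moves, Lemma 4.4 gives few candidates for a vertex w ∈ Q ∪ D of number at least τ. For each candidate, include (∅,{w}) if w is deletable, and include the moves of Lemma 4.3. If none of these is good, then Lemma 4.3 gives few candidates for a clause that is active in R_D(w) ⊆ Q.

The head z of this clause lies in Q and has number greater than τ. Hence N(Q(z)) is a proper subset of D, and it is non-empty by cleanness. So it suffices to include List(U,{z},κ′) for all candidates z and all 1 ≤ κ′ < κ.

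*Running time.* The output of List consists of one list for a set of half the size, few lists with a smaller budget, and few further moves. This gives the bound on its length.

Counting the calls made through Find, one call of List makes at most two calls with the same budget, both on sets of half the size. It makes (f(κ) log n)^{O(κ)} calls with a smaller budget, on sets no larger than U. At each depth of the halving, the sets have total size at most |U|. By induction on κ, there are at most n·(f(κ) log n)^{O(κ²)} calls. This is an FPT bound, because (log n)^c ≤ g(c)·n for a computable function g. ∎

### 4.4. The Algorithm

*Proof of Theorem 1.4.* By iterative compression, we may assume that we have a set X of at most k+1 vertices such that U = V∖X is consistent. Clean the instance. If no vertex remains, we are done. Otherwise X ≠ ∅, and we list moves as follows.

Let D be a solution and Q = V∖D. If D meets X, then (∅,{c}) is good for some c ∈ X. Otherwise, since Q is consistent, some c ∈ X has no walk to X in G⁺[Q] that uses a strict arc.

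Lemma 4.3, applied to each c ∈ X, gives a good move or the head z of a clause that is active in R_D(c). In the second case Q(z) avoids X. So (Q(z), N(Q(z))) is a {z}-move in U, and Proposition 4.5 gives a good move.

Altogether we list (f(k) log n)^{O(k)} moves. We branch over them and continue with what remains of X. The depth of the branching is at most k. ∎

**Corollary 4.6.** *In case (3) of Theorem 1.3, MinCSP(𝔄) is FPT.*

*Proof.* Make the variables undeletable vertices. For each constraint, take A and B from Lemma 2.4(a), and add a deletable vertex p with arcs from A to p and from p to B. For each of its rooted clauses, add the clause (x, {x,y₁,…,y_r,p}, z).

Deleting p removes exactly this constraint. If the remaining constraints have a solution, extend it by placing each p weakly between A and B. The solution is constant on strong components and increases along strict arcs, so the remaining vertices form a consistent set. Conversely, for a consistent set, the layer numbers form a solution. ∎

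## 5. Hardness Reductions

Throughout this section, < is pp-definable in 𝔄. In Multicoloured Biclique we are given a bipartite graph with h classes on each side, and seek one vertex per class such that all chosen vertices on opposite sides are adjacent. We may assume that every vertex has a neighbour in every opposite class.

### 5.1. Crosses

The following reduction is in the style of the paired cut problems of [MR09, DJO+23, OW23].

**Proposition 5.1.** *Let R be an Ord-Horn minor of 𝔄 with a cross. If both bonds are covers, or if 𝔄 forces ties, then MinCSP(𝔄) is W[1]-hard.*

*Proof.* For each kind of bond we construct a *selector* with choices 1, …, n. For each interval (i,j] of choices it has a pair of variables, the *port* of the interval.

| Bond | Soft constraints | Crisp constraints | Port | The port is broken if |
|---|---|---|---|---|
| cover | p_{a−1} < p_a | p_n < p₀ | (p_i,p_j) | p_i > p_j |
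| tie | p_{a−1} = p_a | p₀ < p_n | (p_i,p_j) | p_i ≠ p_j |
| split | p_{a−1} = p_a, q_{a−1} = q_a | p_a ≠ q_a, p₀ = q_n, p_n = q₀ | (p_i,q_j) | p_i = q_j |

The soft constraints are available by Lemma 2.1. In the third row, ≠ is a projection of R.

The optimal costs of the selectors are 1, 1, and 2. An optimal assignment violates the soft constraints with exactly one index a, its *choice*, and every choice is possible. A port is broken exactly if its interval contains the choice. The other ports satisfy <, =, and ≠, respectively.

Use a selector of the first bond for the vertices of each left class, and one of the second bond for each right class. For each pair of opposite classes, use two selectors whose choices are the edges between them. One is of the second bond and is sorted by left endpoints. The other is of the first bond and is sorted by right endpoints.

We couple the two edge selectors with each other, and each of them with the vertex selector by which it is sorted. In each of these 3h² couplings, every common label, which is an edge or a vertex, corresponds to an interval of choices in both selectors. For each label add one constraint R. Its two bonds are placed on the two ports, and its other variables are new.

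Repeat the soft constraints of the selectors 3h²+1 times. Let k be their total optimal cost plus 3h². Within this budget all selectors are assigned optimally. Each coupling then costs at least 1, and at least 2 if the two chosen labels differ. So a solution yields a biclique.

Conversely, make the choices given by a biclique. Put all selectors of one bond below all selectors of the other, as in the linear extension that witnesses the cross. By (OH), every constraint R without a broken port can be satisfied. So each coupling costs 1. ∎

### 5.2. Ternary Clauses

In this subsection, a *test* is a relation obtained from a pp-definable one by fixing some arguments to rational constants. Finitely many constants can be simulated by variables whose order is fixed crisply.

A *range* is a two-element set E ⊂ ℚ, and m̄ denotes the element of E other than m. A *link* from (E,m) to (E′,m′) is a binary test that contains (m,m′) and (m̄,m̄′) but not (m,m̄′). We write (E,m) ⇒ (E′,m′) if there is a sequence of links from the first pair to the second. Note that this is equivalent to (E′,m̄′) ⇒ (E,m̄).

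**Lemma 5.2.** *Suppose that 𝔄 forces ties. Let E₁, E₂, E₃ be ranges with marked elements m₁, m₂, m₃, such that (E₁,m̄₁) ⇒ (E₂,m₂) and (E₃,m̄₃) ⇒ (E₃,m₃). Suppose that a ternary test T omits (m₁,m₂,m₃) and contains every other triple of E₁×E₂×E₃ whose first or second entry is marked. Then MinCSP(𝔄) is W[1]-hard.*

*Proof.* A *path* over a range is a chain of soft equalities whose ends are fixed to the two elements of the range. We let k be the number of paths, so that every path is cut exactly once.

For each pair of opposite classes, number the edges between them from 1 to n. Take a path p₀, …, p_n from m₁ to m̄₁ and a path q₀, …, q_n from m̄₂ to m₂. Join p_i to q_i, for every i, by the given sequence of crisp links, using one intermediate path for each intermediate range. If p is cut between e−1 and e, then p_{e−1} and q_e are both marked. Moreover, cutting all these paths at the same place satisfies all links.

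For each class, number its vertices and construct in the same way two paths r and r′ over E₃. For every edge e and each endpoint v of e, add the crisp constraints

T(p_{e−1}, q_e, r_v) and T(p_{e−1}, q_e, r′_{v−1}).

If p is cut at e, then r_v and r′_{v−1} are unmarked. By the links, r_{v−1} is marked, so r is cut at v. Hence a solution yields a biclique.

Conversely, cut all paths as a biclique prescribes. For an edge e that is not chosen, exactly one of p_{e−1} and q_e is marked. For a chosen edge, the third arguments are unmarked. So all tests hold. ∎

Consider the relations

Fork(x,y,z): x ≤ y ∧ x ≤ z ∧ (x < y ∨ x < z),

Cr(x,y,u,v): x ≤ y < u ≤ v ∧ (x < y ∨ u < v).

The second one prevents crosses in the sense of [BGR22]. We write −Fork for the dual of Fork.

**Corollary 5.3.** *Let ≤ be pp-definable. If Cr is pp-definable, or if both Fork and −Fork are, then MinCSP(𝔄) is W[1]-hard.*

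*Proof.* If min E ≤ min E′ and max E ≤ max E′, then (E,max) ⇒ (E′,max). To see this, use the link ≤ twice, with the intermediate range {min E, max E′}.

For L = {l,l+1}, the test Fork(l,·,·) gives (L,min) ⇒ (L,max). The test Cr(l,·,l+2,·) gives (L,min) ⇒ ({l+2,l+3},max). Choosing l small, we obtain (E,min) ⇒ (E′,max) for all ranges E and E′. Dually, (E,max) ⇒ (E′,min). So ⇒ holds between all pairs.

Now apply Lemma 5.2 with E₁ = {−1,0} and E₂ = {0,1}, both marked at 0. Take T = Fork with E₃ = {0,1} marked at 0, or T = Cr(·,·,2,·) with E₃ = {2,3} marked at 2. ∎

The relations ≤ and ≠ define Fork, by ∃y′,z′ (x ≤ y′ ≤ y ∧ x ≤ z′ ≤ z ∧ y′ ≠ z′), and likewise −Fork. So the corollary includes the hardness result of [OPW24].

### 5.3. Reductions from Hitting Set

**Lemma 5.4.** *MinCSP(𝔄) is W[2]-hard if one of the following, or its dual, is pp-definable:*

*(a) the relation x > y ∨ x > z;*

*(b) ≤ and the relation M(a,u,q) given by a ≤ u ∧ (a < u ∨ q ≤ a);*

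*(c) ≤ and a relation K(a,u,p,q) that implies a = u → q ≤ p, and that holds for p,q > u whenever a < u, or a = u and q < p.*

*Proof.* Each element i of a Hitting Set instance gets one soft constraint. Each set {i₁,…,i_m} gets a crisp gadget, with new variables p_j. The variable c is shared by all gadgets.

(a) The soft constraint is c < x_i. The gadget says c > min(x_{i₁},…,x_{i_m}), which is expressed by chaining the given relation.

(b) We have c ≤ a_i softly and a_i ≤ c crisply. The gadget consists of p₀ = c < p_m and, for all j, of c ≤ p_j and M(a_{i_j},p_{j−1},p_j). If all a_{i_j} equal c, then all p_j equal c, which is a contradiction. If a_{i_j} < c, put the variables before p_j at c and the others above c.

(c) We have u_i ≤ c softly and c ≤ u_i crisply. The gadget consists of p₀ < p_m and K(c,u_{i_j},p_{j−1},p_j) for all j. If all u_{i_j} equal c, then p_m ≤ p₀, which is a contradiction. If u_{i_j} > c, choose all the p's above all the u's, decreasing at every step except for a large increase at step j.

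In each case, the gadgets can be satisfied exactly if the deleted elements hit all sets. ∎

## 6. Primitive Positive Definability of the Hard Relations

We continue to assume that < is pp-definable in 𝔄, except in the proof of Theorem 1.1.

### 6.1. Structures that are not Ord-Horn

The definability statement in the next proof also appears in [BR23].

**Proposition 6.1.** *If 𝔄 is not Ord-Horn, then MinCSP(𝔄) is W[1]-hard.*

*Proof.* If the CSP is NP-hard, then the problem is hard already for k = 0. So, by Theorem 2.2 and duality, we may assume that 𝔄 is preserved by pp or ll. We show that x > y ∨ x > z is pp-definable, and then Lemma 5.4(a) applies.

If 𝔄 is not preserved by ll, then Theorem 2.3 gives the definition

∃a,b,c (R^mix(a,b,c) ∧ a < x ∧ y < b ∧ z < c).

Now let 𝔄 be preserved by ll. Choose a relation R and a tuple t ∉ R that satisfies all Ord-Horn disjunctions implied by R. Let F be obtained from R by identifying the variables within each level of t. Then F ≠ ∅, since otherwise t would violate an implied disjunction of disequalities.

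Suppose that for each variable x, some tuple of F puts x strictly below all variables that are above x in t. Given a tuple of F that begins with the j lowest variables of t in the correct order, apply ll to it and to the tuple for the next variable, with the threshold just after the first j. The result begins with the j+1 lowest variables. By induction t ∈ R, a contradiction.

So F implies x ≥ min Y for some x and some set Y of variables above x in t. Choose Y minimal. By the choice of t, it contains two distinct variables y₁ and y₂. Add to F the constraints x < p, q₁ < y₁, q₂ < y₂, and x < y for all other y ∈ Y. By the minimality of Y, the projection to (p,q₁,q₂) is p > q₁ ∨ p > q₂. ∎

### 6.2. Structures that do not Define ≤

**Proposition 6.2.** *Let 𝔄 be Ord-Horn and force ties, and suppose that ≤ is not pp-definable. If some minor is not a conjunction of atoms =, <, ≠, then MinCSP(𝔄) is W[1]-hard.*

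*Proof.* Let R be such a minor. After identifying variables, we may assume that R implies no equality. Its binary projections are then among <, >, ≠, and ℚ².

Choose t ∉ R that satisfies all binary projections and has as many levels as possible. Then all proper refinements of t lie in R. By (OH), t has a level with two variables a and u, say at the value s. Let s′ be slightly larger than s.

Identify all variables of this level other than u, identify the variables within each other level, and add the strict inequalities of t. The projection to (a,u) is ≠. So ≠ is pp-definable, and it provides both sequences of links required in Lemma 5.2 when E₁ = E₂ = {s,s′} and m₁ = m₂ = s. It remains to find T.

Suppose first that a third variable w is not alone in its level. Let E₃ consist of t_w, which is marked, and a slightly smaller value. Let T be R with all variables other than a, u, w fixed as in t. The five triples that T has to contain are proper refinements of t, so T is as required.

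Otherwise a = u is the only equality in t. The relation F = (R ∧ a = u) is non-empty, because t satisfies the binary projections. By (OH), F implies y ≤ x for some x and y with t_x < t_y. Let K(a,u,p,q) be the projection of R ∧ x < p ∧ q < y.

Choose d strictly between t_x and t_y and outside [s,s′]. Then K contains (s,s′,p,q) and (s′,s,p,q) whenever p ≥ d ≥ q. It omits (s,s,d,d), but contains (s,s,p,q) for large p and small q. Change the last two coordinates one at a time. At one of the two steps, a tuple (s,s,·,·) enters K. The two values of the changed coordinate form E₃, with the old value marked, and fixing the other coordinate gives T. ∎

### 6.3. Structures that Define ≤

**Proposition 6.3.** *Let 𝔄 be Ord-Horn, and suppose that ≤ is pp-definable but −Fork is not. Then MinCSP(𝔄) is W[1]-hard, or every minor is a conjunction of atoms x ≤ y and rooted clauses.*

*Proof.* Assume that neither Corollary 5.3 nor Lemma 5.4 applies. Note that ≠ is not pp-definable, since it would define −Fork.

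Let R be a minor. We may assume that it implies no equality. Let t ∉ R satisfy all inequalities implied by R. We show that t violates a rooted clause implied by R. It suffices to do this for a refinement of t. So we may assume that every proper refinement of t that satisfies the implied inequalities lies in R.

By (OH), t has a level B with |B| ≥ 2. Let ω be the conjunction of the strict inequalities that hold in t. To *divide* a level means to partition it into a non-empty lower set and a non-empty upper set of the implied order, to identify these with variables a and u, and to add a ≤ u.

*The level B is the only level with more than one variable.* Otherwise, divide two such levels and identify the variables within every other level. The projection of R ∧ ω to the four new variables is Cr.

*The level B has a least element in the implied order.* Otherwise it has two minimal elements m₁ and m₂. If B = {m₁,m₂}, then R ∧ ω defines ≠. If not, identify the rest of B with a variable p. Then R ∧ ω ∧ m₁ ≤ p ∧ m₂ ≤ p defines −Fork.

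Let R′ be obtained from R by dividing B. It contains t with u raised slightly. Put F = (R′ ∧ a = u), and let a represent B. If F is empty, then R implies that B is not constant. This is a rooted clause whose root and head are the least element of B, and t violates it.

Otherwise, by (OH), F implies y ≤ x for some x and y with t_x < t_y. Let K(a,u,p,q) be the projection of R′ ∧ x ≤ p ∧ q ≤ y. It implies a = u → q ≤ p.

*Case 1: y is above B in t.* If F does not imply y ≤ a, then F has a tuple with a < y ≤ x. This tuple and the refinement of t show that K is as in Lemma 5.4(c).

So F implies y ≤ a. The projection of R′ ∧ q ≤ y to (a,u,q) contains all triples with a < u. For a = u it says either q ≤ a or q < a. In the first case it is the relation M of Lemma 5.4(b). In the second case, adding q ≤ u gives −Fork. Hence Case 1 does not occur.

*Case 2: y is not above B in t.* Then x is below B. If F does not imply a ≤ x, then F has a tuple with y ≤ x < a. Now K, with a and u exchanged and with p and q exchanged, is the dual of a relation as in Lemma 5.4(c).

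So F implies a ≤ x. If F allows a = x, then the projection of R′ ∧ x ≤ p gives the dual of M. Hence F implies a < x. That is, R implies that B lies strictly below x whenever B is constant. This is a rooted clause, and t violates it. ∎

### 6.4. The Dichotomy

*Proof of Theorem 1.3.* A constraint with an empty relation is always violated, so we remove it and decrease k. The three cases are then FPT by Proposition 3.1 and Corollary 4.6.

Suppose that none of them applies. By Proposition 6.1 we may assume that 𝔄 is Ord-Horn. If 𝔄 does not force ties, then some minor has a cross formed by two covers, and Proposition 5.1 applies.

So let 𝔄 force ties. By Proposition 5.1 we may assume that no minor has a cross. If ≤ is not pp-definable, then Proposition 6.2 gives hardness, because case (2) fails. If ≤ is pp-definable, then by Corollary 5.3 and duality we may assume that −Fork is not. Now Proposition 6.3 gives hardness, because case (3) fails. ∎

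*Proof of Theorem 1.1.* We go through the cases of Theorem 2.2. If 𝔄 has a constant endomorphism, then a constant assignment is optimal. If 𝔄 is preserved by all permutations, then MinCSP(𝔄) is FPT or W[1]-hard by the classification of Osipov and Wahlström [OW23]. If the CSP is NP-hard, then the problem is hard for k = 0. In the remaining case < is pp-definable, and Theorem 1.3 applies. ∎

## 7. Conclusion and Outlook

Every temporal MinCSP is FPT or W[1]-hard. When < is pp-definable, tractability depends on two conditions. The relations must have one of three syntactic forms, and no single constraint may release two separate pairs of variables. Rooted clauses give a tractable class that properly extends Directed Subset Feedback Vertex Set.

Our exchange arguments count deletions and do not handle weights. We have also left approximation aside. For equality languages, Osipov and Wahlström [OW23] determine which of the hard problems have a constant-factor approximation in FPT time. Lemma 5.4 preserves the cost exactly, which suggests where the corresponding border lies for temporal structures.

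**Question 7.1.** Let 𝔄 be an Ord-Horn structure that pp-defines <, and to which Lemma 5.4 does not apply. Does MinCSP(𝔄) have a constant-factor approximation in FPT time?
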